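\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,esint}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Traces of gauge fields]{Characterization of the traces on the boundary of gauge fields with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary values of the connections and sections that have finite Yang--Mills--Higgs energy on a half-space $\R^{d+1}_+$. The least energy of an extension is comparable to an explicit gauge-invariant energy of Gagliardo type, which measures the connection by its holonomies around triangles. The estimates are linear and need no smallness assumption. For curvature in $L^p$, $p>1$, and a non-abelian group, they hold if and only if $d\le 3$ or $p<5/2$, so the Yang--Mills case $p=2$ is covered in every dimension. We also prove a global gauge-fixing theorem in fractional Sobolev spaces for connections of arbitrary size, in the optimal range of exponents.
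\end{abstract}

\maketitle

\section{Introduction}

The \emph{Yang--Mills--Higgs energy} of exponent $p\in(1,+\infty)$ on the half-space $\R^{d+1}_+=\R^d\times(0,+\infty)$, with $d\ge2$, is
\begin{equation}\label{energy}
\cE_p(A,U)=\int_{\R^{d+1}_+}|F_A|^p+|\nabla_AU|^p+|U|^{2p}.
\end{equation}
The \emph{connection} $A$ is a $1$-form with values in the Lie algebra $\mathfrak g$ of a compact group, and $F_A=dA+A\wedge A$ is its curvature. The \emph{section} $U$ takes its values in a finite-dimensional Euclidean space $V$ on which $\mathfrak g$ acts by skew-symmetric maps, and $\nabla_AU=dU+AU$. We denote by $G$ the simply connected group with Lie algebra $\mathfrak g$. Thus
\[
G=K\times\R^n,\qquad \mathfrak g=\mathfrak k\oplus\R^n,
\]
where $K\subset U(N)$ is compact, connected and simply connected, and either factor may be trivial. We write both factors multiplicatively, the elements of the second being $e^\xi$ with $\xi\in\R^n$.

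When $G=\R$ acts on $V=\mathbb C$ by phase shifts, $F_A$ is a magnetic field and $\nabla_A$ is the magnetic gradient. When $p=2$ and $U=0$, \eqref{energy} is the Yang--Mills action. In all cases the energy is invariant under the \emph{gauge transformations}
\[
A^g=g^{-1}Ag+g^{-1}dg,\qquad U^g=g^{-1}U,
\]
where $g$ is a map into $G$. For $d=3$, the least Yang--Mills action with prescribed boundary value is the exponent in the semi-classical ground state of the quantized theory \cite{MMM}; see also \cite{Gross}, and \cite{Marini,Riviere} for the Dirichlet problem on bounded domains.

\medskip

For functions, the corresponding infimum is described by Gagliardo's theorem \cite{Gagliardo}: the least value of $\int|dU|^p$ among the extensions of $u$ is comparable to
\[
|u|_{W^{s,p}}^p=\iint\frac{|u(y)-u(x)|^p}{|y-x|^{d+sp}}\,dx\,dy,\qquad s=1-\frac1p .
\]
Nguyen and Van Schaftingen \cite{NVS} obtained a gauge-invariant counterpart for magnetic Sobolev spaces, in which $u(y)$ is transported to $x$ before the difference is taken. Van Schaftingen and Winter \cite{VSW} extended it to non-abelian connections. In both works the connection is given, is $C^1$ up to the boundary and has bounded curvature, and only the trace of the section is at stake.

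The trace of the connection itself is a nonlinear problem. If $2p\ge d+1$, Uhlenbeck's theorem \cite{U1} provides $W^{1,p}$ gauges on the balls where the curvature is small, and the linear theory applies there. It gives no control of large fields, and it does not apply when $2p<d+1$. To our knowledge, no gauge-invariant description of the traces, or of the cost of extending them, was available. We give one here.

\medskip

Let $a$ be a locally integrable $\mathfrak g$-valued $1$-form on $\R^d$. For almost all $x,y\in\R^d$, the \emph{parallel transport} from $y$ to $x$ is $P_a(x,y)=R(1)\in G$, where
\[
R'(\tau)=R(\tau)\,a\bigl(x+\tau(y-x)\bigr)[y-x],\qquad R(0)=1 .
\]
For $(k,e^\xi)\in G$ we set $\delta(k,e^\xi)=|k-1|+|\xi|$, with the Hilbert--Schmidt norm on matrices, and we measure the holonomy of a triangle by
\[
h_a(x,y,z)=\delta\bigl(P_a(x,y)P_a(y,z)P_a(z,x)\bigr).
\]
Given $0<s<1$, $1\le p<+\infty$ and a measurable $u:\R^d\to V$, we define
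\begin{align}
\cW_{s,p}(a)&=\iiint\frac{h_a(x,y,z)^p}{\diam\{x,y,z\}^{2d+(1+s)p}}\,dx\,dy\,dz,\label{wilson}\\
\cB_{s,p}(a,u)&=\cW_{s,p}(a)+\iint\frac{|P_a(x,y)u(y)-u(x)|^p}{|y-x|^{d+sp}}\,dx\,dy+\int_{\R^d}|u|^{(1+s)p}.\notag
\end{align}
The double integral is the one of \cite{NVS,VSW}. In the magnetic case, $h_a$ is the absolute value of the flux through the triangle. For $G=K$, $h_a^2$ is Wilson's plaquette action. If $g\in W^{1,1}_{\rm loc}(\R^d,G)$, then
\[
P_{a^g}(x,y)=P_a^g(x,y):=g(x)^{-1}P_a(x,y)g(y),
\]
so that $\cW_{s,p}$ and $\cB_{s,p}$ are gauge-invariant.

Let $(A,U)$ be smooth on the open half-space, with finite energy. After a smooth gauge transformation, $A$ is \emph{temporal}, that is, $A[\partial_t]=0$, where $t$ is the last coordinate. Then $\partial_tA=F_A[\partial_t,\cdot]$ and $\partial_tU=\nabla_AU[\partial_t]$, and so $(A,U)(\cdot,t)$ converges as $t\to0$, in $L^p_{\rm loc}$ and almost everywhere. We say that $(A,U)$ \emph{extends} $(a,u)$ if this limit is $(a^g,u^g)$ for some $g\in W^{1,1}_{\rm loc}(\R^d,G)$. This does not depend on the temporal gauge, and a pair that is smooth up to the boundary extends its restriction.

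Our main result is the following.

\begin{theorem}\label{thm-trace}
Let $d\ge2$ and $1<p<+\infty$. Assume that $G$ is abelian, or that $d\le3$, or that $p<5/2$. Then $(a,u)$ has an extension of finite energy if and only if $\cB_{1-1/p,p}(a,u)<+\infty$, and
\[
C^{-1}\cB_{1-1/p,p}(a,u)\le\inf\bigl\{\cE_p(A,U)\,;\,(A,U)\text{ extends }(a,u)\bigr\}\le C\,\cB_{1-1/p,p}(a,u),
\]
where $C$ depends only on $d$, $p$, $G$ and $V$.
\end{theorem}

The proof also gives a gauge-fixing theorem which is global, has a linear bound and requires no smallness.

\begin{theorem}\label{thm-gauge}
Let $G=K$, $d\ge2$, $0<s<1$ and $1\le p<+\infty$. Assume that $d\le3$ or that $(1+s)p<4$. Then for every locally integrable connection $a$ on $\R^d$,
\[
C^{-1}\cW_{s,p}(a)\le\inf_{g\in W^{1,1}_{\rm loc}(\R^d,K)}\Bigl(|a^g|_{W^{s,p}}^p+\int_{\R^d}|a^g|^{(1+s)p}\Bigr)\le C\,\cW_{s,p}(a),
\]
where $C$ depends only on $d$, $s$, $p$ and $K$.
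\end{theorem}

For $p=2$, this covers all $s\in(0,1)$ and all dimensions. For an $SU(N)$ connection on $\R^3$, the two theorems give
\begin{align*}
\inf_{A\text{ extends }a}\int_{\R^4_+}|F_A|^2
&\simeq\iiint\frac{\operatorname{Re}\tr\bigl(1-P_a(x,y)P_a(y,z)P_a(z,x)\bigr)}{\diam\{x,y,z\}^{9}}\,dx\,dy\,dz\\
&\simeq\inf_g\bigl(\|a^g\|_{\dot H^{1/2}}^2+\|a^g\|_{L^3}^3\bigr).
\end{align*}
We deduce that the Yang--Mills equations on $\R^4_+$ have a solution of finite action with boundary value $a$ exactly when the triple integral converges (Theorem~\ref{thm-dirichlet}).

The restrictions on the exponents in both theorems are necessary.

\begin{theorem}\label{thm-sharp}
Let $K$ be nontrivial, $d\ge4$, $0<s<1$ and $(1+s)p\ge4$. There are constants $c,C>0$ and, for all large $R$, smooth compactly supported connections $a_R$ on $\R^d$ such that $\cW_{s,p}(a_R)\le CR^d$ and
\begin{enumerate}
\item[(i)] $\int_{\R^d}|a_R^g|^{(1+s)p}\ge cR^{d+1}$ for every $g\in W^{1,1}_{\rm loc}(\R^d,G)$;
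\item[(ii)] if $s=1-1/p$, then $\int_{\R^{d+1}_+}|F_A|^p\ge cR^{d+1}$ for every extension $A$ of $a_R$.
\end{enumerate}
\end{theorem}

The obstruction is the second Chern form. In this remaining range the trace estimate still holds, but we do not identify the trace space.

Let us compare Theorem~\ref{thm-gauge} with earlier gauges for large fields. Petrache and Rivi\`ere \cite{PR} constructed, for $SU(2)$ bundles over four-manifolds, global gauges whose $L^{4,\infty}$ norm is bounded by a nonlinear function of the action. In dimension two, Chevyrev \cite{Chevyrev} obtained distributional gauges from bounds on holonomies, and a rough Uhlenbeck theorem is proved in \cite{CKM}; see also \cite[Proposition 13.18]{BCHZ} for a polynomial bound in $L^\infty$. In the linear setting, Kangasniemi \cite{Kangasniemi} characterized forms with exterior derivative in $L^p$ by integrals over simplices similar to \eqref{wilson}.

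\medskip

We now outline the proofs. The trace estimate and the extension of the section follow the strategy of \cite{Gagliardo,NVS,VSW}. The difficulty is to extend the connection, since an average of $a$ depends on the gauge and its quadratic term is not controlled. We first find a measurable gauge in which the transports along short segments are close to $1$ in $L^{2p}$ (Proposition~\ref{prop-key}). It is built from large to small scales. At each step we sample the transports on a random lattice, interpolate on the $3$-skeleton, where $K$ offers no obstruction, and retract onto this skeleton. The singular set has codimension four, and for this reason the iteration contracts when $(1+s)p<4$. In the resulting gauge, a continuous version of Whitney's interpolation formula gives the extension.

Retractions onto skeletons are classical for Sobolev maps into manifolds \cite{HL,Bethuel}, whose trace theory is also governed by homotopy groups \cite{VS}. A construction of gauges scale by scale appears, on two-dimensional lattices, in \cite{Chevyrev}. The normalization at infinity in Section~\ref{sec-char} is modelled on Tao's caloric gauge \cite{Tao}.

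\section{Trace estimate}

From now on $d\ge2$, $0<s<1$, $1\le p<+\infty$ and
\[
q=(1+s)p\in(1,2p).
\]
Unless otherwise stated, constants depend only on $d$, $s$, $p$, $G$ and $V$. We work with the weighted energy
\[
\cE_{s,p}(A,U)=\iint_{\R^{d+1}_+}\frac{|F_A|^p+|\nabla_AU|^p+|U|^{2p}}{t^{1-(1-s)p}}\,dx\,dt,
\]
which equals $\cE_p$ when $s=1-1/p$. Setting
\[
\Phi_r(x)=\int_0^r\bigl(|F_A|+|\nabla_AU|+|U|^2\bigr)(x,t)\,dt,
\]
we have by Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\infty\|\Phi_r\|_{L^p}^p\,\frac{dr}{r^{1+sp}}\le C\,\cE_{s,p}(A,U).
\end{equation}
In particular, the definition of an extension still makes sense when $\cE_{s,p}(A,U)$ is finite. This section is devoted to the following estimate, which holds for all exponents.

\begin{proposition}\label{prop-trace}
If $(A,U)$ extends $(a,u)$, then $\cB_{s,p}(a,u)\le C\,\cE_{s,p}(A,U)$.
\end{proposition}

We begin with some facts on parallel transport. The distance $\dist(g,g')=\delta(g^{-1}g')$ on $G$ is bi-invariant, so $h_a$ is symmetric in its arguments. For $v\in V$ we have $|gv-g'v|\le C\min\{1,\dist(g,g')\}|v|$. On almost every line,
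\begin{equation}\label{mult}
P_a(x,y)P_a(y,z)=P_a(x,z)\quad\text{for all $x,y,z$ on the line}.
\end{equation}
Differentiating $P_a(x,\cdot)P_b(x,\cdot)^{-1}$ along the segment gives
\begin{equation}\label{compare}
\dist\bigl(P_a(x,y),P_b(x,y)\bigr)\le C\int_{[x,y]}|a-b| .
\end{equation}
The next lemma is well known; see for instance \cite{CVS}.

\begin{lemma}\label{lem-stokes}
Let $b$ be a smooth connection on $\R^d$ and let $g=P_b(\cdot,y)$ for some $y\in\R^d$. Then
\[
|b^g(x)|\le C\int_{[x,y]}|F_b|\qquad\text{and}\qquad h_b(x,y,z)\le C\int_{T}|F_b|,
\]
where $T$ is the triangle with vertices $x,y,z$.
\end{lemma}

\begin{proof}
Since $g$ is parallel along the rays from $y$, we have $b^g(x)[x-y]=0$. Cartan's formula then gives
\[
b^g(x)[v]=\int_0^1F_{b^g}\bigl(y+\tau(x-y)\bigr)[x-y,v]\,\tau\,d\tau .
\]
This proves the first estimate. As $h_b(x,y,z)=\delta(P_{b^g}(x,z))$, the second follows by integrating the norm of this identity along $[x,z]$, with $v$ the unit tangent vector.
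\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-trace}]
By gauge invariance, we may assume that $A$ is temporal and that $(A,U)(\cdot,t)\to(a,u)$. Write $P_t=P_{A(\cdot,t)}$. By \eqref{compare}, for $t\le r$,
\begin{equation}\label{vertical}
\dist\bigl(P_t(x,y),P_a(x,y)\bigr)\le C\int_{[x,y]}\Phi_r .
\end{equation}
Let $T$ be a triangle with vertices $x,y,z$ and diameter $r$. We apply Lemma~\ref{lem-stokes} to $A(\cdot,t)$, use \eqref{vertical} on the three sides and average over $t\in(0,r)$. This gives
\[
h_a(x,y,z)\le C\int_{\partial T}\Phi_r+\frac Cr\int_T\Phi_r .
\]
By Minkowski's inequality, $\|h_a(\cdot,\cdot+\xi,\cdot+\eta)\|_{L^p}\le Cr\|\Phi_r\|_{L^p}$, where $r=\diam\{0,\xi,\eta\}$. Polar coordinates in $(\xi,\eta)\in\R^{2d}$ and \eqref{hardy} yield $\cW_{s,p}(a)\le C\,\cE_{s,p}(A,U)$.

Next let $r=|y-x|$, let $t\le r$, and denote the left-hand side of \eqref{vertical} by $\Delta$. Then
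\[
|P_a(x,y)u(y)-u(x)|\le\Phi_r(x)+\Phi_r(y)+\int_{[x,y]}|\nabla_AU(\cdot,t)|+C\Delta^{1/2}|U(y,t)| .
\]
Since $\Delta^{1/2}|U|\le\Delta/r+r|U|^2$, averaging over $t\in(0,r)$ bounds the left-hand side by
\[
C\Bigl(\Phi_r(x)+\Phi_r(y)+\frac1r\int_{[x,y]}\Phi_r\Bigr).
\]
Minkowski's inequality and \eqref{hardy} then control the second term of $\cB_{s,p}$.

Finally, for every $r>0$,
\[
|u(x)|\le\Phi_r(x)+\fint_0^r|U(x,t)|\,dt\le\Phi_r(x)+\Bigl(\frac{\Phi_r(x)}r\Bigr)^{1/2}\le2\Phi_r(x)+\frac1{4r}.
\]
Hence $\Phi_r(x)\ge|u(x)|/4$ when $r\ge1/|u(x)|$, and so $|u(x)|^q\le C\int_0^\infty\Phi_r(x)^pr^{-1-sp}\,dr$. We conclude by \eqref{hardy}.
\end{proof}

\section{Gauges with small parallel transport}

In this section $G=K$, and we assume that $d\le3$ or $q<4$. We prove the estimate on which the extension rests.

\begin{proposition}\label{prop-key}
If $\cW_{s,p}(a)<+\infty$, there is a measurable map $g:\R^d\to K$ such that
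\begin{equation}\label{key}
\iint\frac{|P_a^g(x,y)-1|^{2p}}{|y-x|^{d+q}}\,dx\,dy\le C\,\cW_{s,p}(a).
\end{equation}
\end{proposition}

The proof, given at the end of the section, relies on three lemmas. The topology of $K$ is used only in the first. We denote by $\Pi$ the nearest point projection onto $K$. It is smooth and Lipschitz on a neighbourhood of $K$ in the space of matrices, and it commutes with left and right multiplication by $K$.

\begin{lemma}\label{lem-lip}
Let $1\le j\le3$, $0\le L\le L_0$ and $\eta\ge0$. If $f:\partial[0,1]^j\to K$ satisfies $|f(x)-f(y)|\le L|x-y|+\eta$ for all $x,y$, there is a $CL$-Lipschitz map $\tilde f:[0,1]^j\to K$ with $|\tilde f-f|\le C\eta$ on $\partial[0,1]^j$. Here $C$ depends only on $K$ and $L_0$.
\end{lemma}

\begin{proof}
Replace each real coordinate $f_i$ of $f$ by $x\mapsto\inf_y(f_i(y)+L|x-y|)$. This gives a $CL$-Lipschitz matrix-valued map on the cube, within $C\eta$ of $f$ on the boundary. If $\eta$ is small, we compose its boundary values with $\Pi$. Otherwise a constant map is within $C\eta$ of $f$. We may therefore assume that $\eta=0$.

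If $L$ is small, the map above stays close to $K$ on the whole cube, and we compose it with $\Pi$. Otherwise it suffices to find an extension with bounded Lipschitz constant. By the Arzel\`a--Ascoli theorem, there is a finite family of Lipschitz maps $\partial[0,1]^j\to K$ such that every admissible $f$ is close enough to some member $f_0$ for $\Pi((1-\tau)f+\tau f_0)$ to be defined for $\tau\in[0,1]$. This homotopy has bounded Lipschitz constant. Each $f_0$ has a Lipschitz extension to the cube, because $K$ is connected and simply connected, and $\pi_2(K)=0$ by Cartan's theorem. We glue the homotopy to this extension.
\end{proof}

Let $[x]\in\Z^d$ be the componentwise integer part of $x$. If $d\ge4$, let $m(x)\in[0,1]$ be the fourth smallest of the numbers $2\dist(x_i,\Z+\frac12)$. If $d\le3$, let $m=1$. We fix $\kappa\in(q,2p)$, with $\kappa<4$ if $d\ge4$. The set $\{x\in[0,1]^d\,;\,m(x)<\tau\}$ has measure at most $C\tau^4$, and therefore
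\begin{equation}\label{codim}
\int_{[0,1]^d}\min\{1,\tau/m\}^{2p}\le\tau^\kappa\int_{[0,1]^d}m^{-\kappa}\le C\tau^\kappa .
\end{equation}

\begin{lemma}\label{lem-lattice}
For $v,w\in\Z^d$, let $\Gamma_{vw}\in K$ satisfy $\Gamma_{wv}=\Gamma_{vw}^{-1}$ and $\Gamma_{vv}=1$. Let $\alpha(x)$ and $\varepsilon(x)$ be the maxima of $|\Gamma_{vw}-1|$ and of $|\Gamma_{vw}\Gamma_{wz}\Gamma_{zv}-1|$ over $v,w,z\in[x]+\{-2,\dots,2\}^d$. There is a measurable map $c:\R^d\to K$ such that $|c-1|\le C\alpha$ and, if $|y-x|\le1$ and $m(x)>0$,
\begin{equation}\label{lattice}
|\Gamma_{[x][y]}c(y)-c(x)|\le C\alpha(x)\min\Bigl\{1,\frac{|y-x|}{m(x)}\Bigr\}+C\varepsilon(x).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side of \eqref{lattice} by $D(x,y)$. It is symmetric, and
\begin{equation}\label{triangle}
D(x,z)\le D(x,y)+D(y,z)+|\Gamma_{[x][y]}\Gamma_{[y][z]}\Gamma_{[z][x]}-1| .
\end{equation}
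A \emph{cell} is a closed face, of any dimension, of a cube $v+[0,1]^d$. For a cell $\sigma$, define $\alpha_\sigma$ and $\varepsilon_\sigma\le3\alpha_\sigma$ by taking the maxima over its vertices. If $x\in\sigma$, then $[x]$ is a vertex of $\sigma$, and this vertex is the same for all $x$ in the relative interior.

For $j\ge1$, two points $x,y$ of the $j$-skeleton of a cell can be joined by a bounded number of segments, each in a $j$-dimensional face, of total length at most $C|y-x|$. Indeed, if faces containing $x$ and $y$ meet, we pass through the projection of $x$ on their intersection. Otherwise $|y-x|\ge1$, and we follow edges.

We first define $c$ on the cells of dimension at most $3$, by induction on the dimension, so that
\begin{equation}\label{cell}
D(x,y)\le C\alpha_\sigma|y-x|+C\varepsilon_\sigma\qquad\text{for }x,y\in\sigma .
\end{equation}
We set $c=1$ on $\Z^d$. Suppose that \eqref{cell} holds on each proper face of $\sigma$. It then holds for all $x,y\in\partial\sigma$, by the definition of $\alpha_\sigma$ if $\sigma$ is an edge, and by \eqref{triangle} along a chain of segments otherwise. Let $v$ be the value of $[x]$ in the relative interior of $\sigma$, and let $f(x)=\Gamma_{v[x]}c(x)$. The quantities $|f(y)-f(x)|$ and $D(x,y)$ differ by at most $\varepsilon_\sigma$. We apply Lemma~\ref{lem-lip} to $f|_{\partial\sigma}$, with $L=C\alpha_\sigma\le C'$ and $\eta=C\varepsilon_\sigma$, and we set $c=\tilde f$ in the relative interior of $\sigma$. Then $|f-\tilde f|\le C\varepsilon_\sigma$ on $\sigma$, which proves \eqref{cell}.

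If $d\ge4$, we define on each unit cube $Q$ of the grid, with centre $z$, and for $m(x)>0$,
\[
\rho(x)_i=z_i+\frac{x_i-z_i}{\max\{m(x),\,2|x_i-z_i|\}} .
\]
Integer coordinates are unchanged, so these definitions agree on common faces. At least $d-3$ coordinates of $\rho(x)$ are integers, and $\rho$ is the identity on the $3$-skeleton. Since $m$ is $2$-Lipschitz, $|\rho(y)-\rho(x)|\le C\min\{1,|y-x|/m(x)\}$ for $x,y\in Q$. We set $c(x)=\Gamma_{[x][\rho(x)]}c(\rho(x))$, so that $D(x,\rho(x))=0$, and we set $c=1$ where $m=0$.

In every dimension, \eqref{triangle} and \eqref{cell} now give \eqref{lattice}, with $\alpha_Q$ and $\varepsilon_Q$ on the right, for $x,y\in Q\cap\{m>0\}$. Taking $y=[x]$ gives $|c-1|\le C\alpha_Q$ on $Q$. This bound implies \eqref{lattice} when $|y-x|\ge m(x)/4$. When $|y-x|<m(x)/4$, we have $m\ge m(x)/2$ on $[x,y]$. We cut this segment into at most $d+1$ pieces, each contained in one cube, and apply \eqref{triangle}.
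\end{proof}

We now write $P=P_a$, $h=h_a$, $Q_R=(-R,R)^d$ and
\[
\cA(g,\ell,R)=\int_{Q_R}\fint_{B(x,\ell)}|P^g(x,y)-1|^{2p}\,dy\,dx,\qquad
\cH(\ell)=\frac1{\ell^{2d}}\iiint_{\diam\{x,y,z\}\le\ell}h^p .
\]

\begin{lemma}\label{lem-step}
Let $M\ge10\sqrt d$ and $\ell,R>0$. For every measurable $g:\R^d\to K$, there is a measurable $g':\R^d\to K$ such that
\begin{align*}
\cA(g',\ell/M,R)&\le C_0M^{-\kappa}\cA(g,\ell,R+\ell)+C_0M^d\cH(\ell),\\
\int_{Q_R}|g'-g|^{2p}&\le C_0\,\cA(g,\ell,R+\ell),
\end{align*}
where $C_0$ does not depend on $M$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $\ell=10\sqrt d$, so that $\ell/M\le1$. The proof uses only that $P$ is measurable and that $P(y,x)=P(x,y)^{-1}$. We may thus replace $P$ by $P^g$, which leaves $h$ unchanged, and assume that $g=1$. We set $P(x,x)=1$.

Choose points $x_v\in v+[0,1)^d$, for $v\in\Z^d$, independently and uniformly at random. We apply Lemma~\ref{lem-lattice} to $\Gamma_{vw}=P(x_v,x_w)$ and define
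\[
g'(x)=P(x,x_{[x]})\,c(x).
\]
Let $|y-x|\le\ell/M$, $v=[x]$ and $w=[y]$. The product $P(x_v,x)P(x,y)P(y,x_w)$ differs from $\Gamma_{vw}$ by at most $h(x_v,x,y)+h(x_v,y,x_w)$. Hence
\begin{align}
|P^{g'}(x,y)-1|&\le C\alpha(x)\min\Bigl\{1,\frac{\ell}{Mm(x)}\Bigr\}+C\varepsilon(x)+h(x_v,x,y)+h(x_v,y,x_w),\label{step1}\\
|g'(x)-1|&\le|P(x,x_v)-1|+C\alpha(x).\label{step2}
\end{align}
Put $N_v=v+[-2,3)^d$. The holonomy of a triangle with two equal vertices is trivial, and $h^{2p}\le Ch^p$ because $K$ is compact. By independence,
\[
\mathbb E\,\alpha(v)^{2p}\le\iint_{N_v^2}|P-1|^{2p},\qquad
\mathbb E\,\varepsilon(v)^{2p}\le C\iiint_{N_v^3}h^p,
\]
and
\[
\mathbb E\int_{v+[0,1)^d}\fint_{B(x,\ell/M)}\bigl(h(x_v,x,y)+h(x_v,y,x_{[y]})\bigr)^{2p}\,dy\,dx\le CM^d\iiint_{N_v^3}h^p .
\]
The functions $\alpha$ and $\varepsilon$ are constant on $v+[0,1)^d$. We use \eqref{codim} and sum over the unit cubes that meet $Q_R$. This shows that the right-hand sides of \eqref{step1} and \eqref{step2} satisfy the two required integral bounds in expectation. By Markov's inequality, some choice of the points satisfies both, with three times the constant.
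\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Since $\kappa>q$, we can fix $M\ge10\sqrt d$ such that $C_0M^{q-\kappa}\le1/2$. With $\ell_j=M^{-j}$, we have
\[
\sum_{j\in\Z}\ell_j^{-q}\cH(\ell_j)\le C\,\cW_{s,p}(a).
\]
Fix $i\in\mathbb N$, and let $L=M^i$ and $R_j=L+2\ell_j$, so that $R_{j+1}+\ell_j\le R_j$. We construct gauges $g_j$ for $j\ge-i$ and estimate $\theta_j=\ell_j^{-q}\cA(g_j,\ell_j,R_j)$.

We start from $g_{-i}=P(\cdot,z)$, for which $|P^{g_{-i}}(x,y)-1|=h(z,x,y)$. Averaging over $z\in Q_L$, we find $z$ such that $\theta_{-i}\le C\,\cW_{s,p}(a)$. Lemma~\ref{lem-step} then gives successively $g_{j+1}$ such that
\[
\theta_{j+1}\le\tfrac12\theta_j+C\ell_j^{-q}\cH(\ell_j),\qquad
\int_{Q_L}|g_{j+1}-g_j|^{2p}\le C\ell_j^q\theta_j .
\]
Hence $\sum_j\theta_j\le C\,\cW_{s,p}(a)$, and $g_j$ converges in $L^{2p}(Q_L)$ to a map $g^{(i)}$ into $K$. By Young's inequality for sequences,
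\[
\sum_{j\ge-i}\ell_j^{-q}\int_{Q_L}|g^{(i)}-g_j|^{2p}
\le C\sum_{j\ge-i}\Bigl(\sum_{l\ge j}\bigl(M^{-(l-j)q}\theta_l\bigr)^{\frac1{2p}}\Bigr)^{2p}\le C\,\cW_{s,p}(a).
\]
When $\ell_{j+1}<|y-x|\le\ell_j$, we use
\[
|P^{g^{(i)}}(x,y)-1|\le|P^{g_j}(x,y)-1|+|g^{(i)}-g_j|(x)+|g^{(i)}-g_j|(y).
\]
Summing over $j$, we obtain \eqref{key} for $g^{(i)}$, with $x$ and $y$ restricted to the ball $B_i=B(0,M^i/2)$ and with a constant independent of $i$.

It remains to let $i\to\infty$. For $i'\ge i$, the map $k=(g^{(i)})^{-1}g^{(i')}$ satisfies on $B_i$
\[
|k(y)-k(x)|\le|P^{g^{(i)}}(x,y)-1|+|P^{g^{(i')}}(x,y)-1| .
\]
For fixed $i$, these maps are thus bounded in $W^{q/(2p),2p}(B_i)$, which embeds compactly in $L^{2p}(B_i)$. By a diagonal argument, a subsequence of $(g^{(i')})$ converges almost everywhere on $\R^d$. Its limit satisfies \eqref{key} by Fatou's lemma.
\end{proof}

\section{Extension to the half-space}

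We return to $G=K\times\R^n$, and we extend first the connection and then the section.

\begin{proposition}\label{prop-conn}
Assume that $K$ is trivial, or that $d\le3$, or that $q<4$. If $\cW_{s,p}(a)<+\infty$, there are a smooth connection $A$ extending $a$ and a function $\beta\ge0$ on $\R^{d+1}_+$ such that
\begin{equation}\label{beta}
t^2|F_A|+t^3|\nabla_AF_A|\le C\beta,\qquad\iint_{\R^{d+1}_+}\frac{\beta^p}{t^{1+q}}\,dx\,dt\le C\,\cW_{s,p}(a).
\end{equation}
In particular, $\cE_{s,p}(A,0)\le C\,\cW_{s,p}(a)$. If $G=K$, then moreover $\beta\le C$.
\end{proposition}

Here $\nabla_AF_A$ has the components $\partial_jF_A+[A_j,F_A]$. The gauge of Proposition~\ref{prop-key} is only measurable, and the next lemma lets us return to Sobolev gauges.

\begin{lemma}\label{lem-meas}
Let $a$ and $b$ be locally integrable connections, and let $g:\R^d\to G$ be measurable. If $P_b=P_a^g$ almost everywhere, then $g\in W^{1,1}_{\rm loc}$ and $b=a^g$.
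\end{lemma}

\begin{proof}
We have $g(y)=P_a(y,x)g(x)P_b(x,y)$ for almost all $x,y$. Fixing a suitable $x$, we see that the $\R^n$ component of $g$ is locally integrable. On almost every line, the identity holds for almost all pairs of points. Hence $g$ coincides almost everywhere on such a line with a locally absolutely continuous map, whose derivative along the line is $gb-ag$. Applying this to a suitable basis of directions proves the lemma.
\end{proof}

We fix $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. For $X=(x,t)$, we write $\varphi_X(y)=t^{-d}\varphi((x-y)/t)$, and $d\varphi_X(y)$ denotes the differential with respect to $X$. Note that
\begin{equation}\label{cancel}
\int d\varphi_X(y)\,dy=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-conn}]
\emph{Construction.} Let $g$ be given by Proposition~\ref{prop-key} for the $\mathfrak k$ component of $a$, or $g=1$ if $K$ is trivial, and let $P=P_a^g$. Choose a measurable $L$ with $e^{L}=P$ and $L(y,x)=-L(x,y)$, whose $\mathfrak k$ component is a logarithm of least norm. Denote this norm by $\lambda(x,y)$. It is bounded, and comparable to the distance from $1$ to the $K$ component of $P(x,y)$. Set
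\[
b(x,y,z)=h_a(x,y,z)+\lambda(x,y)^2+\lambda(y,z)^2+\lambda(z,x)^2 .
\]
Since $\int\diam\{x,y,z\}^{-2d-q}\,dz\le C|y-x|^{-d-q}$, the estimate \eqref{key} gives
\begin{equation}\label{b}
\iiint\frac{b(x,y,z)^p}{\diam\{x,y,z\}^{2d+q}}\,dx\,dy\,dz\le C\,\cW_{s,p}(a).
\end{equation}
Suppose that the $\mathfrak k$ components of $\xi,\eta,\zeta\in\mathfrak g$ have norms at most $\lambda\le C$. Expanding the exponentials, we find
\begin{equation}\label{bch}
|\xi+\eta+\zeta|\le C\delta(e^\xi e^\eta e^\zeta)+C\lambda^2,\qquad
\delta(e^\xi e^\eta e^\zeta)\le C|\xi+\eta+\zeta|+C\lambda^2 .
\end{equation}
In particular, $S(x,y,z)=L(x,y)+L(y,z)+L(z,x)$ satisfies $|S|\le Cb$.

We define a smooth connection on $\R^{d+1}_+$ by
\begin{equation}\label{whitney}
A(X)=\iint L(y,z)\,\varphi_X(y)\,d\varphi_X(z)\,dy\,dz,
\end{equation}
and we set $\beta(X)=\fint_{B(x,t)^3}b$. By \eqref{cancel},
\[
dA(X)=\iiint S(w,y,z)\,\varphi_X(w)\,d\varphi_X(y)\wedge d\varphi_X(z)\,dw\,dy\,dz,
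\]
so that $t^2|dA|+t^3|D\,dA|\le C\beta$. Only the $\mathfrak k$ component of $A$ enters the nonlinear terms, and by Jensen's inequality it satisfies
\[
t|A_{\mathfrak k}|+t^2|DA_{\mathfrak k}|\le C\fint_{B(x,t)^2}\lambda\le C\min\{1,\beta^{1/2}\}.
\]
This proves the first estimate in \eqref{beta}. The second follows from \eqref{b} by Jensen's inequality and Fubini's theorem. If $G=K$, then $b$ is bounded, and so is $\beta$.

\emph{Identification of the trace.} Let $k$ be a smooth gauge such that $A^k$ is temporal. Let $\tilde a$ be the limit of $A^k(\cdot,t)$ as $t\to0$, and write $P_t=P_{A^k(\cdot,t)}$. For almost every $y\in\R^d$, define
\begin{gather*}
\psi(X,y)=\int\varphi_X(z)L(z,y)\,dz,\qquad E(X,y)=k(X)^{-1}e^{\psi(X,y)},\\
\beta(X,y)=\fint_{B(x,t)^2}b(w,z,y)\,dw\,dz .
\end{gather*}
By \eqref{cancel}, $d_X\psi+A=\iint S(w,z,y)\varphi_X(w)\,d\varphi_X(z)\,dw\,dz$. Moreover,
\[
|d_X(e^\psi)e^{-\psi}-d_X\psi|\le C|\psi_{\mathfrak k}|\,|d_X\psi_{\mathfrak k}|\le C\beta(X,y)/t .
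\]
Thus $E(\cdot,y)$ is almost parallel:
\begin{equation}\label{parallel}
|(d_XE)E^{-1}+A^k|\le C\beta(X,y)/t .
\end{equation}
By \eqref{b}, the integral of $b^p$ over the triangles of diameter at most $2t$ is $O(t^{2d+q})$. Hence, uniformly in $|\xi|\le t$,
\begin{equation}\label{decay}
\bigl\|\beta\bigl((\cdot+\xi,t),\cdot\bigr)\bigr\|_{L^p}=O(t^{1+s}).
\end{equation}
Since $A^k$ is temporal, \eqref{parallel} and \eqref{decay} show that $E((x,t),x)$ has a limit $\gamma(x)\in G$ as $t\to0$ for almost every $x$, and that
\begin{equation}\label{gamma}
\bigl\|\dist\bigl(E((\cdot,t),\cdot),\gamma\bigr)\bigr\|_{L^p}=O(t^{1+s}).
\end{equation}

Now let $|y-x|\le t$, $X=(x,t)$ and $Y=(y,t)$. Integrating \eqref{parallel} along $[X,Y]$, we get
\[
\dist\bigl(P_t(x,y)E(Y,y),E(X,y)\bigr)\le C\fint_{[X,Y]}\beta(\cdot,y).
\]
We also have $\psi(X,x)+L(x,y)-\psi(X,y)=\int\varphi_X(z)S(z,x,y)\,dz$, so by \eqref{bch},
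\[
\dist\bigl(E(X,x)P(x,y),E(X,y)\bigr)\le C\fint_{B(x,t)}b(z,x,y)\,dz .
\]
Set $\Delta_t(x,y)=\dist\bigl(P_t(x,y),\gamma(x)P(x,y)\gamma(y)^{-1}\bigr)$. The last two estimates, together with \eqref{b}, \eqref{decay} and \eqref{gamma}, give
\[
\Bigl(\fint_{B(0,t)}\|\Delta_t(\cdot,\cdot+\xi)\|_{L^p}^p\,d\xi\Bigr)^{1/p}=O(t^{1+s}).
\]
We conclude as in the uniqueness part of the sewing lemma. Both kernels in $\Delta_t$ satisfy \eqref{mult}. Fix $R>0$, take $t=R/j$ with $j\in\mathbb N$, and cut each segment $[x,x+\xi]$ into $j$ equal parts. By the bi-invariance of the distance,
\[
\Bigl(\fint_{B(0,R)}\|\Delta_{R/j}(\cdot,\cdot+\xi)\|_{L^p}^p\,d\xi\Bigr)^{1/p}\le j\,O\bigl((R/j)^{1+s}\bigr)\to0
\qquad\text{as }j\to\infty .
\]
On the other hand, $P_t\to P_{\tilde a}$ locally in measure, by \eqref{compare}. Hence $P_{\tilde a}=P_a^{g\gamma^{-1}}$ almost everywhere, and $A$ extends $a$ by Lemma~\ref{lem-meas}.
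\end{proof}

The section can be extended for any connection of finite energy and for all exponents.

\begin{proposition}\label{prop-section}
Let $A$ extend $a$, with $\cE_{s,p}(A,0)<+\infty$, and assume that $\cB_{s,p}(a,u)<+\infty$. There is a smooth $U$ such that $(A,U)$ extends $(a,u)$ and
\[
\cE_{s,p}(A,U)\le C\bigl(\cE_{s,p}(A,0)+\cB_{s,p}(a,u)\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $A$ is temporal and that $A(\cdot,t)\to a$. Write $P_t=P_{A(\cdot,t)}$, and let $\Phi_t$ be associated with the pair $(A,0)$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,+\infty)$. We define
\[
u_t=\chi(t|u|)\,u,\qquad U(x,t)=\int\varphi_X(y)\,P_t(x,y)\,u_t(y)\,dy .
\]
The map $U$ is smooth. With $\mu_t=\min\{|u|,1/t\}$, we have $|u_t|\le\mu_t$ and $|\partial_tu_t|\le C\mu_t^2$. The truncation $v\mapsto\chi(t|v|)v$ commutes with $G$ and is Lipschitz uniformly in $t$. Hence, by \eqref{vertical},
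\begin{equation}\label{trunc}
|P_t(x,y)u_t(y)-u_t(x)|\le C|P_a(x,y)u(y)-u(x)|+\frac Ct\int_{[x,y]}\Phi_t .
\end{equation}
As an operator on $V$, the covariant derivative of $P_t(x,y)$ with respect to $(x,t)$ has norm at most $C\int_{[x,y]}|F_A(\cdot,t)|$. This follows from Lemma~\ref{lem-stokes} for the derivatives in $x$, and from \eqref{compare} for the derivative in $t$. Using \eqref{cancel} to subtract $u_t(x)$, we obtain
\begin{multline*}
\bigl(|\nabla_AU|+|U|^2\bigr)(x,t)\\
\le C\fint_{B(x,t)}\biggl(\frac{|P_a(x,y)u(y)-u(x)|}t+\mu_t(y)^2+\frac1t\int_{[x,y]}\Bigl(\frac{\Phi_t}t+|F_A(\cdot,t)|\Bigr)\biggr)dy .
\end{multline*}
We raise this to the power $p$ and integrate against $t^{(1-s)p-1}\,dx\,dt$. By Jensen's inequality and Fubini's theorem, the first term is bounded by the double integral in $\cB_{s,p}(a,u)$. For the second, we use $\int_0^\infty\mu_t^{2p}\,t^{(1-s)p-1}\,dt=C|u|^q$. The third is at most $C\,\cE_{s,p}(A,0)$, by Minkowski's inequality and \eqref{hardy}. This proves the estimate.

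In the same way, \eqref{trunc} gives $\int_0^\infty\|U(\cdot,t)-u_t\|_{L^p}^p\,t^{-1-sp}\,dt<+\infty$. Since $u_t\to u$ pointwise, the limit of $U(\cdot,t)$ as $t\to0$ is $u$.
\end{proof}

\section{Characterizations of trace spaces}\label{sec-char}

Propositions~\ref{prop-trace}, \ref{prop-conn} and \ref{prop-section} together prove the following statement. Theorem~\ref{thm-trace} is the case $s=1-1/p$.

\begin{theorem}\label{thm-weight}
Assume that $G$ is abelian, or that $d\le3$, or that $(1+s)p<4$. Then for every pair $(a,u)$,
\[
C^{-1}\cB_{s,p}(a,u)\le\inf\bigl\{\cE_{s,p}(A,U)\,;\,(A,U)\text{ extends }(a,u)\bigr\}\le C\,\cB_{s,p}(a,u).
\]
\end{theorem}

The gauge of Theorem~\ref{thm-gauge} is the temporal gauge in which the extension vanishes at infinity.

\begin{proof}[Proof of Theorem~\ref{thm-gauge}]
Assume that $\cW_{s,p}(a)<+\infty$, and let $A$ be given by Proposition~\ref{prop-conn}, in a temporal gauge. Since $|F_A|\le Ct^{-2}$, the forms $A(\cdot,t)$ converge as $t\to+\infty$ to a continuous form $a_\infty$, and $|A(\cdot,t)-a_\infty|\le C/t$. By Lemma~\ref{lem-stokes} and \eqref{compare}, $h_{a_\infty}=0$. Thus $g=P_{a_\infty}(\cdot,0)$ satisfies $P_{a_\infty}^g=1$. By Lemma~\ref{lem-meas}, $dg=-a_\infty g$, and $g$ is of class $C^1$.

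It follows that $A^g=g^{-1}(A-a_\infty)g$, and so $|A^g|\le C/t$. By \eqref{beta}, the form $f=g^{-1}F_A[\partial_t,\cdot]g$ satisfies
\[
t^2|f|+t^3|D_xf|\le C\beta .
\]
The boundary value $\hat a=-\int_0^\infty f(\cdot,t)\,dt$ of $A^g$ is gauge equivalent to $a$. We have
\[
\frac{\|\hat a(\cdot+\xi)-\hat a\|_{L^p}}{|\xi|^s}\le C\int_0^\infty\min\Bigl\{\Bigl(\frac t{|\xi|}\Bigr)^s,\Bigl(\frac{|\xi|}t\Bigr)^{1-s}\Bigr\}\frac{\|\beta(\cdot,t)\|_{L^p}}{t^{1+s}}\,\frac{dt}t .
\]
Young's inequality for the measure $dt/t$ and \eqref{beta} give $|\hat a|_{W^{s,p}}^p\le C\,\cW_{s,p}(a)$. Next let $J(x)=\int_0^\infty\beta(x,t)^pt^{-1-q}\,dt$. For every $T>0$, H\"older's inequality on $(0,T)$ and the bound $\beta\le C$ on $(T,+\infty)$ give
\[
|\hat a(x)|\le CT^sJ(x)^{1/p}+C/T .
\]
Optimizing in $T$, we get $|\hat a|^q\le CJ$, and therefore $\int|\hat a|^q\le C\,\cW_{s,p}(a)$.

For the converse, it suffices by gauge invariance to bound $\cW_{s,p}(a)$ in terms of $a$ itself. Expanding the transport around a triangle $T$ with vertices $x,y,z$, and using that $K$ is bounded, we have
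\[
h_a(x,y,z)\le\Bigl|\oint_{\partial T}\bigl(a-a(x)\bigr)\Bigr|+C\min\Bigl\{1,\int_{\partial T}|a|\Bigr\}^2 .
\]
By Minkowski's inequality, the first term contributes at most
\[
C\int_0^\infty\sup_{|\xi|\le r}\|a(\cdot+\xi)-a\|_{L^p}^p\,\frac{dr}{r^{1+sp}}\le C|a|_{W^{s,p}}^p .
\]
In the second term we treat each side separately and integrate over the opposite vertex. If $y=x+r\omega$ with $|\omega|=1$, then $\int_{[x,y]}|a|\le r\,\mathcal M_\omega a(x)$, where $\mathcal M_\omega$ is the one-sided maximal operator in the direction $\omega$. Since $1<q<2p$, the contribution of this term is at most
\[
C\int_{\mathbb S^{d-1}}\int_{\R^d}\int_0^\infty\min\{1,r\,\mathcal M_\omega a\}^{2p}\,\frac{dr}{r^{1+q}}\,dx\,d\omega
=C'\int_{\mathbb S^{d-1}}\|\mathcal M_\omega a\|_{L^q}^q\,d\omega\le C''\int_{\R^d}|a|^q .\qedhere
\]
\end{proof}

\section{Optimality of the exponents}

In this section we prove Theorem~\ref{thm-sharp}. By projecting onto $\mathfrak k$, we may assume that $G=K$.

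We write $\omega(b)=\tr(F_b\wedge F_b)$. This form is closed and gauge-invariant. Let $b_0$ and $b_1$ be smooth connections on a ball of $\R^4$, let $\gamma$ be a $W^{1,4}$ map from this ball into $K$, and let $\phi=b_1-b_0^\gamma$. In the sense of distributions,
\begin{equation}\label{cs}
\omega(b_1)-\omega(b_0)=d\,\tr\Bigl(\phi\wedge\bigl(F_{b_1}+\gamma^{-1}F_{b_0}\gamma\bigr)-\tfrac13\phi\wedge\phi\wedge\phi\Bigr).
\end{equation}
For smooth $\gamma$ this is the Chern--Simons formula. The general case follows because smooth maps are dense in $W^{1,4}$ maps from a four-dimensional ball into $K$ \cite{SU}.

We also use Uhlenbeck's theorem \cite{U1} (see \cite[Theorem B]{Wehrheim} for $p\ge4$):

\begin{itemize}
\item[(U)] \emph{Let $2\le p<+\infty$. There are $\varepsilon_0,C>0$ such that every smooth connection $b$ on the closed unit ball of $\R^4$ with $\|F_b\|_{L^p}\le\varepsilon_0$ admits a gauge $k\in W^{2,p}$ with $d^*b^k=0$ and $\|b^k\|_{W^{1,p}}\le C\|F_b\|_{L^p}$.}
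\end{itemize}

The main point is that for $p\ge5/2$ the form $\omega(A)$ has the expected boundary value.

\begin{lemma}\label{lem-chern}
Let $p\ge5/2$, and let $A$ be a smooth connection on $\R^5_+$ with $F_A\in L^p$, which extends a smooth connection $a$ on $\R^4$. Then for every $\zeta\in C_c^\infty(\R^5)$,
\[
\Bigl|\int_{\R^4}\zeta(\cdot,0)\,\omega(a)\Bigr|\le C\int_{\R^5_+}|F_A|^2|d\zeta| .
\]
\end{lemma}

\begin{proof}
Take $A$ temporal, so that $A_t=A(\cdot,t)\to a^g$ for some $g\in W^{1,1}_{\rm loc}$. By Stokes' theorem, the inequality holds for $\int\zeta(\cdot,t)\,\omega(A_t)$. Let $\Omega\subset\R^4$ be a ball containing the projection of the support of $\zeta$. By \eqref{cs}, it suffices to find, along a sequence $t\to0$, maps $\gamma\in W^{1,4}(\Omega,K)$ such that $\phi=A_t-a^\gamma$ satisfies
\begin{equation}\label{goal}
\int_\Omega|\phi|\,(1+|F_{A_t}|)+|\phi|^3\to0 .
\end{equation}
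In the rest of the proof, constants may depend on $a$ and $\Omega$.

We choose the sequence so that $t\|F_{A_t}\|_{L^p}^p\to0$. By H\"older's inequality, $\|A_t-a^g\|_{L^p}^p=o(t^{p-1})$. Cover $\Omega$ by $O(t^{-4})$ balls $B_i$ of radius $t$ such that the balls $6B_i$ have bounded overlap, and set
\[
\varepsilon_i^p=\fint_{6B_i}\bigl(t^2|F_{A_t}|+t|A_t-a^g|+t^2\bigr)^p .
\]
Then $\sum_i\varepsilon_i^p=o(t^{2p-5})$, which tends to $0$ because $p\ge5/2$.

Let $\nu=\max\{p,5\}$, so that $W^{1,p}\subset L^\nu$ on balls of $\R^4$. By (U) and scaling, for small $t$ there are gauges $k_i$ and $k_i'$ on $6B_i$ with
\[
\Bigl(\fint_{6B_i}|A_t^{k_i}|^\nu+|a^{k_i'}|^\nu\Bigr)^{1/\nu}\le C\varepsilon_i/t .
\]
The derivative of $(k_i')^{-1}gk_i$ is bounded by $|A_t^{k_i}|+|a^{k_i'}|+|A_t-a^g|$. By Poincar\'e's inequality, this map is within $C\varepsilon_i$ of a constant $c_i\in K$ in the mean. Put $\gamma_i=k_i'c_ik_i^{-1}$, and write $\nabla\gamma=d\gamma+a\gamma-\gamma A_t$ for a matrix-valued $\gamma$. Then
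\[
\fint_{6B_i}|\gamma_i-g|\le C\varepsilon_i,\qquad\Bigl(\fint_{6B_i}|\nabla\gamma_i|^\nu\Bigr)^{1/\nu}\le C\varepsilon_i/t .
\]
If $2B_i$ meets $2B_j$, then $2B_j\subset6B_i$. The diamagnetic inequality gives $\bigl|d|\gamma_i-\gamma_j|\bigr|\le|\nabla\gamma_i|+|\nabla\gamma_j|$. Since $\nu>4$, Morrey's inequality yields $|\gamma_i-\gamma_j|\le C(\varepsilon_i+\varepsilon_j)$ on $2B_j$.

Let $(\chi_i)$ be a partition of unity on $\Omega$ subordinate to $(2B_i)$, with $|d\chi_i|\le C/t$. For small $t$ we can define $\gamma=\Pi(\sum_i\chi_i\gamma_i)$. As $\Pi$ commutes with left and right multiplication, $|\phi|=|\nabla\gamma|\le C|\nabla\sum_i\chi_i\gamma_i|$. Using $\sum_id\chi_i=0$, we obtain
\[
\int_\Omega|\phi|^r\le Ct^{4-r}\sum_i\varepsilon_i^r\qquad\text{for }p\le r\le\nu .
\]
With $r=p$, this gives $\|\phi\|_{L^p}^p=o(t^{p-1})$, and hence $\int_\Omega|\phi|(1+|F_{A_t}|)=o(t^{1-2/p})$. It also gives $\int_\Omega|\phi|^3\to0$ if $p\ge3$. If $p<3$, we take $r=3$. This proves \eqref{goal}.
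\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
The algebra $\mathfrak k$ is semisimple and nontrivial, so it contains a copy of $\mathfrak{su}(2)$. On this copy, the trace form is a positive multiple of the standard one. Take a smooth connection on an $SU(2)$ bundle over $\R^4/\Z^4$ with nonzero second Chern number. Lifting it to $\R^4$ and trivializing the bundle, we obtain a smooth $\mathfrak k$-valued connection $a_*$ such that $F_{a_*}$ is bounded and $\omega(a_*)$ is periodic with nonzero mean.

Let $\Theta\in C_c^\infty(\R^d,\R^4)$ agree on $(-1,1)^d$ with the projection onto the first four coordinates, and let $a_R$ be the pull-back of $a_*$ by $x\mapsto R\,\Theta(x/R)$. It is supported in $B(0,CR)$, and $|F_{a_R}|\le C$. If $r=\diam\{0,\xi,\eta\}$, then $h_{a_R}(x,x+\xi,x+\eta)\le C\min\{1,r^2\}$ by Lemma~\ref{lem-stokes}. Moreover, this quantity vanishes unless a side of the triangle meets $B(0,CR)$, which confines $x$ to a set of measure at most $CR^{d-1}(R+r)$. Since $1<q<2p$, we get for $R\ge1$
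\[
\cW_{s,p}(a_R)\le C\int_0^\infty\min\{1,r^{2p}\}\,R^{d-1}(R+r)\,\frac{dr}{r^{1+q}}\le CR^d .
\]

Fix a nonnegative $\zeta\in C_c^\infty(\R^5)$, supported in the unit ball, with $\zeta(0)>0$. By periodicity, for large $R$,
\[
\Bigl|\int_{\R^4}\zeta(\cdot/R,0)\,\omega(a_*)\Bigr|\ge cR^4 .
\]
We work on the slices $\R^4\times\{x''\}$ with $x''\in(-R,R)^{d-4}$; for $d=4$ there is a single slice. On each of them, $a_R$ restricts to $a_*$ in the ball $B_R$ of radius $R$.

Suppose that $a_R^g\in L^q$. Since $q\ge4$, the map $g$ is in $W^{1,4}_{\rm loc}$ on almost every slice. By \eqref{cs} with $b_1=0$,
\[
cR^4\le\frac CR\int_{B_R}|a_R^g|+|a_R^g|^3 .
\]
For large $R$, this gives $\fint_{B_R}|a_R^g|^3\ge cR$, and so $\int_{B_R}|a_R^g|^q\ge cR^5$. Integrating in $x''$ proves (i).

If $s=1-1/p$, then $q=2p-1$, and so $p\ge5/2$. Let $A$ be a temporal extension of $a_R$. By Fubini's theorem, for almost every $x''$ its restriction to $\R^4\times\{x''\}\times(0,+\infty)$ satisfies the assumptions of Lemma~\ref{lem-chern}. We apply the lemma with $\zeta(\cdot/R)$ and use H\"older's inequality:
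\[
cR^4\le CR^4\Bigl(R^{-5}\int_{\R^4\times\{x''\}\times(0,+\infty)}|F_A|^p\Bigr)^{2/p}.
\]
The last integral is therefore at least $cR^5$, and integrating in $x''$ proves (ii).
\end{proof}

\section{The Dirichlet problem in dimension four}

We end with a solvability criterion for the Yang--Mills equations. Here $G=K$, $d=3$, $p=2$ and $s=1/2$.

\begin{theorem}\label{thm-dirichlet}
A locally integrable connection $a$ on $\R^3$ is extended by a smooth Yang--Mills connection of finite action on $\R^4_+$ if and only if $\cW_{1/2,2}(a)<+\infty$. In that case, one such connection minimizes the action among all extensions, and its action is comparable to $\cW_{1/2,2}(a)$.
\end{theorem}

Given Theorems~\ref{thm-trace} and \ref{thm-gauge}, the argument is the direct method of Sedlacek \cite{Sedlacek} and Marini \cite{Marini}. We use two further results of Uhlenbeck \cite{U2} (see also \cite{Riviere}). On a ball of $\R^4$, a weak Yang--Mills connection $A\in W^{1,2}$ with $d^*A=0$ is smooth in the interior. A smooth Yang--Mills connection of finite action on a bundle over a punctured ball extends smoothly, together with the bundle, across the puncture.

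\begin{proof}
By Theorem~\ref{thm-trace}, we only need to produce a minimizer when $\cW_{1/2,2}(a)<+\infty$. By Theorem~\ref{thm-gauge}, we may assume that $a\in L^3$. Let $(A_j)$ be a minimizing sequence of temporal extensions, with limits $a^{g_j}$, and let $\bar A_j=A_j^{g_j^{-1}}$. Then $\|\bar A_j(\cdot,t)-a\|_{L^2}^2\le Ct$, where $C$ depends on $a$. Along a subsequence, $\bar A_j$ converges weakly in $L^2_{\rm loc}$ to a temporal form $\bar A$ with the same bound, and $|F_{A_j}|^2$ converges weakly to a finite measure $\mu$ on $\R^4_+$. Let $\Sigma$ be the finite set of atoms of $\mu$ of mass at least $\varepsilon_0^2$.

By (U) and a diagonal argument, $\R^4_+\setminus\Sigma$ is covered by countably many balls on each of which $A_j'=A_j^{k_j}$ converges weakly in $W^{1,2}$, for suitable gauges $k_j$, to some $A'$ with $d^*A'=0$. The maps $g_jk_j$ transform $\bar A_j$ into $A_j'$, so they are bounded in $W^{1,2}$. Passing to a weak limit $\gamma$, we get $A'=\bar A^\gamma$.

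Let $\phi$ be a smooth form with compact support in such a ball. The form $A_j+k_j\phi k_j^{-1}$ is a limit in $W^{1,2}_{\rm loc}$ of smooth extensions of $a$ that agree with $A_j$ outside the ball. Moreover, $F_{A_j'+\phi}-F_{A_j'}$ converges strongly in $L^2$. Since $(A_j)$ is minimizing,
\[
\int|F_{A'+\phi}|^2-|F_{A'}|^2=\lim_{j\to\infty}\int|F_{A_j'+\phi}|^2-|F_{A_j'}|^2\ge0 .
\]
Hence $A'$ is a weak Yang--Mills connection, and so it is smooth.

The transition maps between these smooth forms are smooth. We thus obtain a Yang--Mills connection on a bundle over $\R^4_+\setminus\Sigma$, whose action density is at most $\mu$ by lower semicontinuity. It extends across $\Sigma$, and the extended bundle is trivial because $\R^4_+$ is contractible. In a global temporal gauge, the connection equals $\bar A^\gamma$ for some $\gamma\in W^{1,2}_{\rm loc}(\R^4_+\setminus\Sigma,K)$. Both forms are temporal, so $\gamma$ does not depend on $t$. The boundary value is therefore $a^\gamma$, and this connection is a minimizing extension of $a$.
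\end{proof}

\end{document}
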